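\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\rt}{\mathbf{0}}
\newcommand{\BT}{\vec{\mathcal{T}}_{2d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Short proofs of density bounds for\\ diffusion-limited annihilating systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Start each site of $\ZZ^d$ with an $A$- or a $B$-particle according to a fair coin.
Let the two types walk at possibly different rates, and remove unlike particles in
pairs when they meet. Johnson, Junge, Lyu, and Sivakoff proved that for $d\le3$ the
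density at time $t$ is at least of order $(t\log t)^{-d/4}$. We obtain the stronger
bound $t^{-d/4}$ in half a page, by following one added particle and applying
Harris's inequality. We also give short proofs of the other five theorems of their
paper, which bound the occupation time of a site on the lattice and on the
bidirected regular tree.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a two-type diffusion-limited annihilating system (DLAS), each vertex of a graph
starts with one particle. The types are independent, equal to $A$ with probability
$p$ and to $B$ with probability $1-p$. Particles of the two types perform
independent continuous-time simple random walks with rates $\lambda_A$ and
$\lambda_B$. A particle that lands on a site holding the other type disappears
together with one particle there. Like particles do not interact. We write $\rho_t$
for the mean number of $A$-particles at a given site at time $t$.

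Ovchinnikov and Zeldovich \cite{OZ} and Toussaint and Wilczek \cite{TW} predicted
that $\rho_t$ has order $t^{-d/4}$ on $\ZZ^d$ when $p=1/2$ and $d\le3$. Their reason
was that a box of side $\sqrt t$ begins with an imbalance of order $t^{d/4}$, which
diffusion cannot remove by time $t$. Bramson and Lebowitz \cite{BL} proved the
prediction for equal rates. For general rates, Cabezas, Rolla, and Sidoravicius
\cite{CRS} showed that $\rho_t\ge c/t$. Johnson, Junge, Lyu, and Sivakoff
\cite{JJLS} then reached the predicted exponent with the bound
$\rho_t\ge c(t\log t)^{-d/4}$. They compare the lattice with a torus, and the
logarithm is the price of making the error in this comparison small.

More is known when $\lambda_B=0$, a case whose discrete-time version is the parking
process of \cite{DGJLS}. Upper bounds on $\ZZ$ were found in \cite{JJLS} and by
Przykucki, Roberts, and Scott \cite{PRS}, and \cite{JJLS} also treats a directed
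tree. Recently Bou-Rabee and Panagiotis \cite{BP} determined the critical and
near-critical order of the expected number of visits for parking on every $\ZZ^d$.
In particular they removed the logarithm for that model. Their proof goes through a
comparison with the divisible sandpile and concerns stationary $B$-particles.

Our purpose is to give a direct proof of the lower bound of \cite{JJLS} that covers
all rates and loses no logarithm. The other results of that paper also turn out to
have short proofs, and we include them all.

\subsection{Statement of results}

Throughout, $0<\lambda_A\le1$ and $0\le\lambda_B\le1$, and we put $\eps=1-2p$. Let
$V_t$ be the total time that $A$-particles spend at the root during $[0,t]$, so that
$\E_pV_t=\int_0^t\rho_s\,ds$. The six theorems below are numbered as in \cite{JJLS},
and each implies its counterpart there. The first is the main one.

\begin{theorem}\label{thm:LB}
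On $\ZZ^d$ with $p=1/2$, there is $c>0$ depending only on $d$ such that
\[
  \rho_t\ge c\,t^{-d/4}\qquad\text{for all }t\ge1.
\]
\end{theorem}

We do not know of an earlier proof without the logarithm when
$0<\lambda_B<\lambda_A$. On the line with stationary $B$-particles, the bound is
matched from above.

\begin{theorem}\label{thm:UB}
On $\ZZ$ with $\lambda_A=1$, $\lambda_B=0$, and $p=1/2$, we have
$\E V_t\le9t^{3/4}$ for all $t\ge1$.
\end{theorem}

Since $\rho_t$ is nonincreasing, $\rho_t$ has order exactly $t^{-1/4}$ in this case.
The next two results describe the approach to criticality. The first of them also
gains a logarithm over \cite{JJLS}.

\begin{theorem}\label{thm:EVLB}
On $\ZZ^d$ with $d\le3$, there is $c'>0$ depending only on $d$ such that
$\E_pV_\infty\ge c'\eps^{1-4/d}$ for all $1/4<p<1/2$.
\end{theorem}

\begin{theorem}\label{thm:EVUB}
On $\ZZ$ with $\lambda_A=1$ and $\lambda_B=0$, we have $\E_pV_\infty\le8\eps^{-3}$
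for all $p<1/2$.
\end{theorem}

Finally, let $\BT$ be the $2d$-regular tree, oriented so that every vertex has $d$
incoming and $d$ outgoing edges. A particle on $\BT$ jumps along a uniformly chosen
outgoing edge.

\begin{theorem}\label{thm:tree}
On $\BT$ with $d\ge2$, $\lambda_A=1$, $\lambda_B=0$, and $p=1/2$,
\[
  \log_4(1+t/2)\le\E V_t\le4\log t+\tfrac32\qquad\text{for all }t\ge1.
\]
\end{theorem}

\begin{theorem}\label{thm:treesub}
On $\BT$ with $d\ge2$, $\lambda_A=1$, and $\lambda_B=0$,
\[
  \log_4\frac1{2\eps}\le\E_pV_\infty\le4\log\frac1\eps+\frac12
  \qquad\text{for all }p<1/2.
\]
\end{theorem}

\subsection{Definitions and notation}\label{sec:notation}

A configuration is an integer-valued function $\eta$ on the vertices, with
$\eta(x)^+$ $A$-particles and $\eta(x)^-$ $B$-particles at $x$. It is \emph{finite}
if its support is finite. We write $\eta(H)=\sum_{x\in H}\eta(x)$, and $\delta_x$
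for a single $A$-particle at $x$. Let $K$ be the jump kernel and $\rt$ the root.
The process $(\zeta_t)$ makes the transitions
\begin{equation}\label{eq:rates}
\begin{aligned}
  \zeta&\to\zeta+\delta_v-\delta_u&&\text{at rate }\lambda_A\,\zeta(u)^+K(u,v),\\
  \zeta&\to\zeta-\delta_v+\delta_u&&\text{at rate }\lambda_B\,\zeta(u)^-K(u,v).
\end{aligned}
\end{equation}
Annihilation is just cancellation of signs. We use $\E_\eta$ for the process started
from $\eta$, and $\E_p$ or $\E$ for the random start described above. Thus
$\rho_t=\E_p\zeta_t(\rt)^+$, and we set $\beta_t=\E_p\zeta_t(\rt)^-$. When needed,
we write these as $\rho_t(p)$ and $\beta_t(p)$.

Two classical inequalities will be used. \emph{Harris's inequality} \cite{Harris}
says that $\E[fg]\ge\E f\,\E g$ when $f$ and $g$ are bounded nondecreasing functions
of the same finite family of independent random variables. \emph{Hoeffding's lemma}
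\cite{Hoeffding} says that $\E e^{\theta(\xi-\E\xi)}\le e^{\theta^2/2}$ for all real
$\theta$ when $|\xi|\le1$.

\subsection{Overview of proofs}

\subsubsection*{Theorems \ref{thm:LB} and \ref{thm:EVLB}, lower bounds on the lattice}

Raising the initial configuration by one at a site creates a single discrepancy,
called a tracer. Tracers come from \cite{BL,CRS} and are also used in \cite{JJLS}.
Whatever the other particles do, the tracer is likely to stay within distance
$O(\sqrt t)$ of its starting point. So the conditional mean of the signed count in a
box at time $t$ equals half the initial signed count in a smaller box, plus an
\emph{increasing} function of the initial data. By Harris's inequality, an
increasing function cannot cancel the fluctuations of the first term. We need only
that the tracer stays in the box with probability $1/2$, which is why no torus, tail
estimate, or logarithm appears.

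Theorem~\ref{thm:EVLB} follows because lowering $p$ from $1/2$ reduces $\rho_t$ by
at most $\eps$. A comparison of this kind is used for parking in \cite{BP}. We also
use it in the other direction, to deduce both critical upper bounds from the
subcritical ones.

\subsubsection*{Theorems \ref{thm:UB} and \ref{thm:EVUB}, upper bounds on the line}

As in \cite{JJLS}, we add $A$-particles from left to right and confine each new one
by surviving $B$-particles. We do this with the ordinary tracer, so the two modified
tracer systems of \cite{JJLS} are not needed. The interval between the two barriers
must have a nonnegative initial sum, like the busy sets of \cite{DLS}. This puts the
barriers at distances $O(\eps^{-2})$ and $O(\eps^{-1})$, and the mean exit time is
the product of these distances.

\subsubsection*{Theorems \ref{thm:tree} and \ref{thm:treesub}, the bidirected tree}

We keep the distributional recursion of \cite{JJLS} and its reduction of the upper
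bounds to a lower-tail estimate. That estimate is proved there with size-bias
couplings and log-concavity. We prove it by a short induction on Laplace transforms.
For the lower bounds we apply the Jensen argument of \cite{JJLS} directly in
continuous time, as \cite{BP} does in discrete time for oriented lattices.

\subsection{Organization}

Section~\ref{sec:lemmas} states three lemmas, and Section~\ref{sec:proofs} proves
them. The lattice is treated in Section~\ref{sec:lattice} and the tree in
Section~\ref{sec:tree}. Two elementary random walk estimates are in the appendix.
The proof of Theorem~\ref{thm:LB} uses only Lemmas~\ref{lem:tracer}
and~\ref{lem:abs}, besides the construction of the process.

\section{Key lemmas}\label{sec:lemmas}

The first lemma is the tracer coupling of \cite[Section~3.1]{CRS}, in the simple
case of finitely many particles and one discrepancy.

\begin{lemma}\label{lem:tracer}
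Let $\eta$ be finite and let $y$ be a vertex. There is a Markov chain
$(\zeta_t,X_t)$ started from $(\eta,y)$ such that $(\zeta_t)$ and
$(\zeta_t+\delta_{X_t})$ are both DLAS. The tracer $X$ jumps according to $K$, at
rate $\lambda_A$ when $\zeta_t(X_t)\ge0$ and at rate $\lambda_B$ otherwise.

If $\lambda_A=1$ and $\lambda_B=0$, we may take $X_t=Y_{\sigma_t}$, where $Y$ is a
rate-one walk from $y$ independent of $\zeta$, and
$\sigma_t=\int_0^t\ind{\zeta_s(X_s)\ge0}\,ds$.
\end{lemma}

The second lets us pass between the critical and subcritical systems.

\begin{lemma}\label{lem:p}
For $p\le1/2$ and $t\ge0$, we have $\rho_t(1/2)\le\rho_t(p)+\eps$. Consequently,
\begin{equation}\label{eq:transfer}
  \E_{1/2}V_t\le\E_pV_\infty+\eps t.
\end{equation}
\end{lemma}

The third is needed only to discard boundary effects in the proof of
Theorem~\ref{thm:EVUB}.

\begin{lemma}\label{lem:local}
Consider DLAS on $\ZZ$. Fix $t<\infty$, and let $\Pi$ be Poisson with mean $t$. Let
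$\eta$ be a finite $\{-1,0,1\}$-valued configuration that agrees with the random
initial configuration $\zeta_0$ on $[x-m,x+m]$. Then, averaging over $\eta$,
\[
  \E\bigl[\E_\eta\,\zeta_s(x)^+\bigr]\ge\rho_s-4\E(\Pi-m)^+
  \qquad\text{for all }s\le t.
\]
\end{lemma}

\section{Process construction and proofs of key lemmas}\label{sec:proofs}

\subsection{The infinite system}

From a finite configuration, \eqref{eq:rates} defines a Markov chain with bounded
rates. The infinite system is constructed in \cite[Section~2]{CRS} on transitive
unimodular graphs with invariant kernels, which include $\ZZ^d$ and $\BT$. We take
two standard properties from there; the second is the conservation of mass in
\cite[Lemma~2]{CRS}. Let $\Lambda_n$ be the box $[-n,n]^d$ in $\ZZ^d$, or the ball
of radius $n$ about $\rt$ in $\BT$.

\begin{itemize}
\item[(F1)] Let $\zeta^n$ be the system started from $\zeta_0\mathbf 1_{\Lambda_n}$.
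For all $t$ and $x$, $\zeta^n_t(x)$ converges in law to $\zeta_t(x)$, whose law does
not depend on $x$.
\item[(F2)] The density $\rho_t$ is nonincreasing in $t$, and $\beta_t=\rho_t+\eps$.
\end{itemize}

The means of $\zeta_t^n(x)^\pm$ converge as well. Indeed, $|\zeta^n_t(x)|$ is at
most the number of walks at $x$ when annihilation is switched off. Given $\zeta_0$,
this is a sum of independent indicators, with mean at most $2$ because $K$ is doubly
stochastic. So the second moments are bounded. By bounded convergence, mean
occupation times up to a finite time also converge.

\subsection{Proofs of Lemmas \ref{lem:tracer}--\ref{lem:local}}

\begin{proof}[Proof of Lemma~\ref{lem:tracer}]
Suppose the two systems are in states $\zeta$ and $\zeta'=\zeta+\delta_x$. They
contain the same particles, except for one extra particle at $x$. This is an
$A$-particle of $\zeta'$ if $\zeta(x)\ge0$, and a $B$-particle of $\zeta$ otherwise.
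Let the common particles jump together. By \eqref{eq:rates}, their jumps leave
$\zeta'-\zeta$ unchanged. Let the extra particle jump at its own rate. If it jumps
to $z$, then either $\delta_z-\delta_x$ is added to $\zeta'$, or $\delta_x-\delta_z$
is added to $\zeta$. In both cases the difference becomes $\delta_z$. Each system
has the rates \eqref{eq:rates}, which proves the first assertion.

If $\lambda_B=0$, a jump of the tracer never changes $\zeta$. We can therefore
sample $\zeta$ first, and then run an independent walk that is paused whenever
$\zeta$ is negative at its position.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:p}]
By Lemma~\ref{lem:tracer}, $\E_\eta\zeta_t(\rt)^-$ is nonincreasing in the finite
configuration $\eta$. By (F1), $\beta_t(p)$ is then nonincreasing in $p$. Now (F2)
gives $\rho_t(1/2)=\beta_t(1/2)\le\beta_t(p)=\rho_t(p)+\eps$. Integrating in time
gives \eqref{eq:transfer}.
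\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We can turn $\eta$ into $\zeta_0\mathbf 1_{\Lambda_n}$, for large $n$, with at most
two unit changes at each site outside $[x-m,x+m]$. By Lemma~\ref{lem:tracer}, a unit
change at $y$ alters the mean of $\zeta_s(x)^+$ by at most
$\P(X_s=x)\le\P(\Pi\ge|y-x|)$. The total change is thus at most
$4\sum_{k>m}\P(\Pi\ge k)=4\E(\Pi-m)^+$. Average, and let $n\to\infty$.
\end{proof}

\section{Proofs of the main results on the integer lattice}\label{sec:lattice}

\subsection{A lower bound on $\rho_t$}

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
Let $r=\lceil\sqrt{2t}\,\rceil$. The tracer of Lemma~\ref{lem:tracer} makes
symmetric unit jumps at rate at most one, so $\E|X_t-y|^2\le t$. For
$y\in\Lambda_r$, Chebyshev's inequality gives
$\P(X_t\notin\Lambda_{2r})\le t/r^2\le1/2$, whatever the initial configuration.
For finite $\eta$, put $f(\eta)=\E_\eta\,\zeta_t(\Lambda_{2r})$. Then for every
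$y\in\ZZ^d$,
\[
  f(\eta+\delta_y)-f(\eta)=\P(X_t\in\Lambda_{2r})\ge\tfrac12\ind{y\in\Lambda_r}.
\]
In other words, $f(\eta)-\frac12\eta(\Lambda_r)$ is a nondecreasing function of
$\eta$.

Take $\eta=\zeta_0\mathbf 1_{\Lambda_n}$ with $n\ge r$, and let
$D=\zeta_0(\Lambda_r)$. The function $\sgn D$ is also nondecreasing, and it has mean
zero since $p=1/2$. Harris's inequality gives
$\E[(f(\eta)-\frac12D)\sgn D]\ge0$. Therefore
\[
  \tfrac12\E|D|\le\E[f(\eta)\sgn D]\le\E|f(\eta)|
  \le\sum_{x\in\Lambda_{2r}}\E|\zeta^n_t(x)|.
\]
As $n\to\infty$, the right side tends to $2\rho_t|\Lambda_{2r}|$ by (F1) and (F2).
Since $D$ is a sum of $|\Lambda_r|$ independent fair signs, Lemma~\ref{lem:abs}
gives $\E|D|\ge(|\Lambda_r|/3)^{1/2}$. Hence
\[
  \rho_t\ge\frac{(2r+1)^{d/2}}{4\sqrt3\,(4r+1)^d}\ge c\,t^{-d/4}
  \qquad\text{for }t\ge1.\qedhere
\]
\end{proof}

\subsection{A lower bound on the critical exponent}

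\begin{proof}[Proof of Theorem~\ref{thm:EVLB}]
Let $c$ be as in Theorem~\ref{thm:LB}. If $\eps\le c/2$, take
$t=(c/(2\eps))^{4/d}\ge1$. Then $\rho_t(1/2)\ge2\eps$, so $\rho_t(p)\ge\eps$ by
Lemma~\ref{lem:p}. As the density is nonincreasing in time,
\[
  \E_pV_\infty\ge t\rho_t(p)\ge(c/2)^{4/d}\eps^{1-4/d}.
\]
If $\eps>c/2$, a constant lower bound suffices. The mean number of jumps into or out
of $\rt$ by time $t$ is $2\int_0^t(\lambda_A\rho_s+\lambda_B\beta_s)\,ds\le2t$. Thus
$\rho_t\ge p-2t$, and $\E_pV_\infty\ge p^2/4\ge1/64$.
\end{proof}

\subsection{An upper bound on the critical exponent on $\ZZ$}

For the rest of the paper, $\lambda_A=1$ and $\lambda_B=0$.

\begin{proof}[Proof of Theorem~\ref{thm:EVUB}]
For finite $\eta$, let
\[
  H(\eta)=\E_\eta\int_0^\infty\sum_x\zeta_s(x)^+\,ds
\]
be the mean total lifetime of the $A$-particles. Fix $n$. For $0\le y\le n$, let
$\eta_y$ equal $\zeta_0$ on $[1,y]$, equal $-1$ on the rest of $[-n,2n+1]$, and
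vanish elsewhere. Then $H(\eta_0)=0$. We claim that
\begin{equation}\label{eq:increment}
  \E H(\eta_y)\le\E H(\eta_{y-1})+8\eps^{-3}\qquad\text{for }1\le y\le n.
\end{equation}

Condition on $\zeta_0$. If $\zeta_0(y)=-1$, then $\eta_y=\eta_{y-1}$. Otherwise
$\eta_y=\eta_{y-1}+2\delta_y$, and we add the two units one at a time. Let $\eta$ be
either $\eta_{y-1}$ or $\eta_{y-1}+\delta_y$, and let $(\zeta_s,X_s)$ be the chain
of Lemma~\ref{lem:tracer} started from $(\eta,y)$. The system $\zeta_s+\delta_{X_s}$
has one more $A$-particle than $\zeta_s$ when $\zeta_s(X_s)\ge0$, and otherwise has
the same number. So
\[
  H(\eta+\delta_y)=H(\eta)+\E\sigma_\infty.
\]

Call a site \emph{permanent} if it holds a $B$-particle at all times in $\zeta$.
There are fewer than $n$ $A$-particles, so both $[-n,0]$ and $[n+1,2n+1]$ contain
permanent sites. Let $a\le y\le b$ be the closest permanent sites on either side of
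$y$. The tracer stops forever if it reaches $a$ or $b$, so $\sigma_\infty$ is at
most the time that $Y$ takes to hit $\{a,b\}$. Since $Y$ is independent of $\zeta$,
\[
  \E[\sigma_\infty\mid\zeta]\le(y-a)(b-y).
\]

To bound this product we may assume $a<y<b$. No $A$-particle ever reaches $a$ or
$b$, so the signed count in $(a,b)$ is constant in time. All $B$-particles in
$(a,b)$ are eventually annihilated, so this count is nonnegative. In terms of the
original random signs, define
\[
  D_k=\sum_{j=1}^k\zeta_0(y-j),\qquad M=\sup_{k\ge0}\,(D_k+\eps k/2).
\]
The configuration $\eta$ is at most these signs on $(a,y)$, is at most $0$ at $y$,
and equals $-1$ on $(y,b)$. With $k=y-a-1$, it follows that
\[
  0\le b-y-1\le D_k\le M-\eps k/2.
\]
Hence $b-y\le M+1$ and $y-a\le2M/\eps+1$. By Lemma~\ref{lem:max},
\[
  \E\bigl[(2M/\eps+1)(M+1)\bigr]\le4\eps^{-3}+2\eps^{-2}+\eps^{-1}+1\le8\eps^{-3}.
\]
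The two units are added with probability $p<1/2$, independently of $M$. This proves
\eqref{eq:increment}.

Summing gives $\E H(\eta_n)\le8n\eps^{-3}$. On the other hand,
Lemma~\ref{lem:local} applies to $\eta_n$ at each $x\in[m+1,n-m]$. Therefore
\[
  (n-2m)\bigl(\E_pV_t-4t\,\E(\Pi-m)^+\bigr)\le8n\eps^{-3}.
\]
Divide by $n$, and send $n$, then $m$, then $t$ to infinity.
\end{proof}

\subsection{An upper bound on $\E V_t$ on $\ZZ$}

\begin{proof}[Proof of Theorem~\ref{thm:UB}]
By \eqref{eq:transfer} and Theorem~\ref{thm:EVUB},
$\E_{1/2}V_t\le8\eps^{-3}+\eps t$ for all $0<\eps\le1$. Take $\eps=t^{-1/4}$.
\end{proof}

\section{Mean-field behavior on bidirected trees}\label{sec:tree}

The vertices of $\BT$ with a directed path to $\rt$ form a $d$-ary tree. Its level
$k$ consists of the vertices whose path has length $k$, and we call the vertices at
level $1$ the children of $\rt$. Particles outside this tree never enter it, so we
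ignore them. The system $\zeta^n$ then starts with particles at levels $0,\dots,n$.

\subsection{A recursion for the number of arrivals}

We recall the recursion of \cite{JJLS}. Let $W_n$ be the total number of jumps into
$\rt$ in $\zeta^n$, and let $\mu_n=\E W_n$. The initial sign $\xi$ at the root is
independent of $W_n$, and the number of jumps out of the root is
$Z_n=(W_n+\xi)^+$. The subtrees of the children evolve independently, and a jump out
of a child goes to the root with probability $1/d$. Hence $W_0=0$ and
\begin{equation}\label{eq:rde}
  W_{n+1}\overset{d}{=}\sum_{i=1}^d\Bin\bigl(Z_n^{(i)},1/d\bigr),
\end{equation}
where the $Z_n^{(i)}$ are independent copies of $Z_n$, thinned independently. Taking
means,
\begin{equation}\label{eq:mean}
  \mu_{n+1}=\E Z_n=\mu_n-\eps+(1-p)\P(W_n=0).
\end{equation}
The recursion preserves stochastic order and starts from $0$, so $\mu_n$ is
nondecreasing. Particles jump at rate one, so the mean total occupation time of the
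root in $\zeta^n$ is $\E Z_n$. By (F1),
\begin{equation}\label{eq:VW}
  \E_pV_\infty\le\sup_n\mu_n.
\end{equation}

\subsection{Concentration}

For a bounded random variable $U$ and $s\ge0$, let
$\psi_U(s)=\log\E e^{-s(U-\E U)}$.

\begin{lemma}\label{lem:conc}
For all $n\ge0$ and $s\ge0$, we have $\psi_{W_n}(s)\le s^2(\mu_n+\frac12)$. In
particular, $\P(W_n=0)\le e^{1/8-\mu_n/4}$.
\end{lemma}

\begin{proof}
First, $\psi_{U^+}\le\psi_U$ for every bounded $U$. Indeed, $e^{-sU^+}$ and
$e^{sU^-}$ are both nonincreasing in $U$, so the inequalities of Harris and Jensen
give
\[
  \E e^{-sU}\ge\E e^{-sU^+}\,\E e^{sU^-}\ge\E e^{-sU^+}\,e^{s\E U^-},
\]
and we multiply both sides by $e^{s\E U}$.

We now use induction on $n$, the case $n=0$ being trivial. The preceding
observation, Hoeffding's lemma, and the inductive hypothesis give
\[
  \psi_{Z_n}(\theta)\le\psi_{W_n}(\theta)+\psi_\xi(\theta)\le\theta^2(\mu_n+1)
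  \qquad\text{for }\theta\ge0.
\]
Given $s$, define $\theta$ by $e^{-\theta}=1-(1-e^{-s})/d$. Convexity of the
exponential gives $\theta\le s/d$, while
$d\theta\ge d(1-e^{-\theta})=1-e^{-s}\ge s-s^2/2$. By \eqref{eq:rde}, we have
$\E e^{-sW_{n+1}}=(\E e^{-\theta Z_n})^d$. Hence
\[
  \psi_{W_{n+1}}(s)=(s-d\theta)\mu_{n+1}+d\,\psi_{Z_n}(\theta)
  \le\frac{s^2}2\mu_{n+1}+\frac{s^2}d(\mu_n+1)
  \le s^2\Bigl(\mu_{n+1}+\frac12\Bigr),
\]
since $d\ge2$ and $\mu_n\le\mu_{n+1}$. This completes the induction. For the last
assertion, take $s=1/2$ in $\P(W_n=0)\le\E e^{-sW_n}$.
\end{proof}

\subsection{Upper bounds on root visits}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:tree} and~\ref{thm:treesub}]
Let $p<1/2$. Since $\mu_{n+1}\ge\mu_n$, equation \eqref{eq:mean} forces
$\P(W_n=0)\ge\eps$. Lemma~\ref{lem:conc} then gives
$\mu_n\le4\log(1/\eps)+\frac12$ for all $n$. By \eqref{eq:VW}, the same bound holds
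for $\E_pV_\infty$. For the critical case, apply \eqref{eq:transfer} with
$\eps=1/t$.
\end{proof}

\subsection{Lower bounds on root visits}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:tree} and~\ref{thm:treesub}]
Let $p\le1/2$ and $m(t)=\E_pV_t$. In $\zeta^n$, let $J$ be the number of jumps out
of children of the root during $[0,t]$. A particle making such a jump never returns
to a positive level, so the destinations of these jumps do not affect $J$. Given
$J$, each of them is the root with probability $1/d$, independently of the others
and of the root's initial sign. The root holds a $B$-particle at time $t$ exactly
when it started with one and nothing has arrived. By Jensen's inequality and
$(1-1/d)^d\ge1/4$,
\[
  \E\zeta_t^n(\rt)^-=(1-p)\,\E(1-1/d)^J\ge\tfrac12\,4^{-\E J/d}.
\]
Now $\E J$ is the sum of the mean occupation times of the $d$ children, so
$\E J\to d\,m(t)$ as $n\to\infty$. Using (F2), we obtain
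\begin{equation}\label{eq:ode}
  \rho_t+\eps\ge\tfrac12\,4^{-m(t)}.
\end{equation}

If $p=1/2$, then $\frac{d}{dt}4^{m(t)}=(\log4)\,4^{m(t)}\rho_t\ge\frac12$ for almost
every $t$, and so $m(t)\ge\log_4(1+t/2)$. If $p<1/2$, then $\E_pV_\infty<\infty$ by
the upper bound, so $\rho_t\to0$. Letting $t\to\infty$ in \eqref{eq:ode} gives
$\E_pV_\infty\ge\log_4(1/(2\eps))$.
\end{proof}

\appendix
\section{Random walk estimates}

Let $D_k$ be the sum of $k$ independent signs, each equal to $1$ with probability
$p$.

\begin{lemma}\label{lem:abs}
If $p=1/2$, then $\E|D_k|\ge\sqrt{k/3}$.
\end{lemma}

\begin{proof}
We have $\E D_k^2=k$ and $\E D_k^4\le3k^2$. H\"older's inequality gives
$(\E D_k^2)^3\le(\E|D_k|)^2\,\E D_k^4$.
\end{proof}

\begin{lemma}\label{lem:max}
If $p<1/2$, then $M=\sup_{k\ge0}(D_k+\eps k/2)$ satisfies $\E M\le\eps^{-1}$ and
$\E M^2\le2\eps^{-2}$.
\end{lemma}

\begin{proof}
Each sign has mean $-\eps$, so Hoeffding's lemma shows that
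$\exp(\eps(D_k+\eps k/2))$ is a supermartingale. The maximal inequality gives
$\P(M\ge u)\le e^{-\eps u}$ for $u\ge0$. Integrating this tail gives both bounds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
A. Bou-Rabee and C. Panagiotis.
Sharpness and critical scaling of parking.
arXiv:2609.02820, 2026.

\bibitem{BL}
M. Bramson and J. L. Lebowitz.
Asymptotic behavior of densities for two-particle annihilating random walks.
\emph{J. Stat. Phys.} 62 (1991), 297--372.

\bibitem{CRS}
M. Cabezas, L. T. Rolla, and V. Sidoravicius.
Recurrence and density decay for diffusion-limited annihilating systems.
\emph{Probab. Theory Related Fields} 170 (2018), 587--615.

\bibitem{DGJLS}
M. Damron, J. Gravner, M. Junge, H. Lyu, and D. Sivakoff.
Parking on transitive unimodular graphs.
\emph{Ann. Appl. Probab.} 29 (2019). arXiv:1710.10529.

\bibitem{DLS}
M. Damron, H. Lyu, and D. Sivakoff.
Stretched exponential decay for subcritical parking times on $\ZZ^d$.
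arXiv:2008.05072.

\bibitem{Harris}
T. E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{Hoeffding}
W. Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{JJLS}
T. Johnson, M. Junge, H. Lyu, and D. Sivakoff.
Particle density in diffusion-limited annihilating systems.
\emph{Ann. Probab.} 51 (2023), no.~6. arXiv:2005.06018.

\bibitem{OZ}
A. A. Ovchinnikov and Ya. B. Zeldovich.
Role of density fluctuations in bimolecular reaction kinetics.
\emph{Chem. Phys.} 28 (1978), 215--218.

\bibitem{PRS}
M. Przykucki, A. Roberts, and A. Scott.
Parking on the integers.
arXiv:1907.09437.

\bibitem{TW}
D. Toussaint and F. Wilczek.
Particle--antiparticle annihilation in diffusive motion.
\emph{J. Chem. Phys.} 78 (1983), 2642--2647.

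\end{thebibliography}

\end{document}
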